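\documentclass[a4paper,10pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{|#1|}
\newcommand{\RBMO}{\operatorname{RBMO}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\swapnumbers
\numberwithin{equation}{section}
\makeatletter
\let\c@equation\c@subsection
\makeatother

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\title[Sharp conditions for the John--Nirenberg inequality]{Sharp conditions for the John--Nirenberg inequality on non-homogeneous metric spaces}
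\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The John--Nirenberg inequality for Tolsa's space RBMO is known on metric measure spaces which are both geometrically doubling and upper doubling. Here upper doubling is removed: on a geometrically doubling space, the inequality holds for every measure which is finite on balls, under a weaker regularity condition which involves the measure alone. The admissible moduli in this condition are characterised by a Dini-type integral. When upper doubling is kept instead, geometric doubling is replaced by a necessary and sufficient condition, which every measure of finite Hausdorff dimension satisfies.
\end{abstract}

\maketitle

\section{Introduction}

Functions of bounded mean oscillation owe much of their usefulness to the exponential integrability discovered by John and Nirenberg \cite{JN}. For a non-doubling measure on $\R^n$, this property can be retained with the classical definition of BMO over cubes, as shown by Mateu, Mattila, Nicolau and Orobitg \cite{MMNO}. Singular integrals, however, lead to the weaker bound $\int_B\abs{f-f_B}\ud\mu\leq A\mu(\varrho B)$ with some $\varrho>1$, and Nazarov, Treil and Volberg \cite{NTV:Tb} found that this bound alone does not self-improve. Tolsa \cite{Tolsa} restored the inequality, for measures of polynomial growth, by adding a regularity condition $\abs{f_B-f_{B_1}}\leq AK(B,B_1)$ for nested balls. Hyt\"onen \cite[Proposition 6.1]{Hyt} extended this to all metric measure spaces which are \emph{geometrically doubling} and \emph{upper doubling}. The latter means that $\mu(B(x,r))$ has a doubling majorant $\lambda(x,r)$, and the coefficient $K=K_\lambda$ is built from this majorant.

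These two hypotheses have since become the standard setting of the subject. Under them, Hyt\"onen, Yang and Yang \cite{HYY} gave several equivalent descriptions of the resulting space $\RBMO(\mu)$ and identified its predual, while Hu, Meng and Yang \cite{HMY} obtained a characterisation of John--Str\"omberg type. Conde-Alonso and Parcet \cite{CP} embedded $\RBMO(\mu)$ into a martingale BMO space, which has a John--Nirenberg inequality on the atoms of a special filtration; their construction also uses a growth condition. (More general spaces are treated by Kosz \cite{Kosz} and by Dafni, Gibara and Lavigne \cite{DGL}, but for BMO without dilations, which is a different problem.) The present paper determines how much of each hypothesis is needed.

The first main result, Theorem~\ref{thm:G}, is that upper doubling is not needed at all. On a geometrically doubling space with an \emph{arbitrary} Borel measure, finite on balls, the inequality
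\begin{equation}\label{eq:JN}
  \mu(\{x\in B_0:\abs{f(x)-f_{B_0}}>t\})\leq 2e^{-ct/A}\mu(\sigma B_0),\qquad t>0,
\end{equation}
holds for every $\sigma>1$ when regularity is measured by the coefficient
\begin{equation}\label{eq:Komega}
  K_\omega(B,B_1):=1+\sum_{j\geq0:\ \alpha^jr_B\leq r_{B_1}}
  \omega\Big(\frac{\mu(\alpha^jB)}{\mu(\alpha^{j+1}B)}\Big).
\end{equation}
Here $\alpha\in(1,2]$, and $\omega:[0,1]\to[0,1]$ is any non-decreasing function with
\begin{equation}\label{eq:Dini}
  \sum_{k=0}^\infty\omega(2^{-2^k})<\infty,\qquad\text{or equivalently}\qquad
  \int_0^{1/2}\frac{\omega(s)}{s\log(1/s)}\ud s<\infty.
\end{equation}
The choice $\omega(s)=s$ already contains Hyt\"onen's theorem for all majorants $\lambda$ at once, and it admits functions which belong to none of his spaces, even for a measure of linear growth on $\R$. Condition \eqref{eq:Dini} is sharp: whenever it fails, there is a counterexample on a space bi-Lipschitz equivalent to a subset of the line.

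The second main result, Theorem~\ref{thm:U}, concerns the original space $\RBMO(\mu)$ of an upper doubling measure on an \emph{arbitrary} separable metric space. There the John--Nirenberg inequality holds if and only if a certain index $\Theta$ is finite. For $\varrho\geq3$, this means that almost every point lies in arbitrarily small balls with $\mu(\varrho B)\leq\beta\mu(B)$, for some fixed $\beta$. It is enough that $\mu$ be carried by a set of finite Hausdorff dimension. When $\Theta=\infty$, which can happen on a compact space, even the $L^p$ version of the inequality fails for every $p>1$.

Section~\ref{sec:reg} compares the regularity conditions, and Section~\ref{sec:thin} introduces the index $\Theta$, which takes over the r\^ole of the differentiation theorem. The geometric work is done in Section~\ref{sec:balls}. Section~\ref{sec:obs} contains the negative results, and the two theorems are proven in Section~\ref{sec:JN}.

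The arguments of \cite{Hyt,Tolsa} rest on replacing a ball by its first doubling expansion. Without upper doubling such an expansion need not exist, and when it does, it may be arbitrarily far away in terms of $K_\omega$. The main new step is to pass to a \emph{smaller but heavier} doubling ball nearby, chosen so that the doubling ratios at the intermediate scales grow doubly exponentially away from the two ends. This is the origin of \eqref{eq:Dini}. The usual iteration over generations of stopping balls is then replaced by the hole-filling device of Widman \cite{Widman}.

\subsection{Notation}
Throughout, $(X,d)$ is a separable metric space and $\mu\neq0$ is a Borel measure which is finite on bounded sets. Every ball $B=B(c_B,r_B)$ is open and comes with a specified centre and radius, and $sB:=B(c_B,sr_B)$. The relation $B\preceq B_1$ means that $B\subseteq B_1$ and $r_B\leq r_{B_1}$. A ball is \emph{$(\kappa,\beta)$-doubling} if $\mu(\kappa B)\leq\beta\mu(B)$. The parameters $\varrho>1$ and $\alpha\in(1,2]$ are fixed, and $0/0:=1$ in \eqref{eq:Komega}. Positive constants $C,c$ may change from line to line; they never depend on the functions or balls involved.

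The \emph{basic covering theorem} \cite[Theorem 1.2]{Heinonen} says that a family of balls of bounded radii has a disjoint subfamily $\{D_i\}$ such that each member $D$ of the family meets some $D_i$ with $r_D\leq2r_{D_i}$. In that case $D\subseteq5D_i$. The subfamily is countable by separability.

\section{Different notions of regularity}\label{sec:reg}

The two hypotheses of \cite{Hyt} are recalled first.

\begin{definition}
The space $(X,d)$ is \emph{geometrically doubling}, with constants $N$ and $n$, if for $0<h\leq r$ every ball of radius $r$ contains at most $N(r/h)^n$ points at mutual distances at least $h$.

The measure $\mu$ is \emph{upper doubling}, with dominating function $\lambda:X\times(0,\infty)\to(0,\infty)$, if $\lambda$ is non-decreasing in the second variable and
\[
  \mu(B(x,r))\leq\lambda(x,r),\qquad\lambda(x,2r)\leq C_\lambda\lambda(x,r).
\]
\end{definition}

\begin{definition}
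Let $K(B,B_1)$ be a positive function of the pairs $B\preceq B_1$. A function $f$, integrable on balls and equipped with a number $f_B$ for every ball $B$, is \emph{$K$-regular with constant $A>0$} if
\begin{equation}\label{eq:osc}
  \int_B\abs{f-f_B}\ud\mu\leq A\mu(\varrho B)\qquad\text{for all balls }B,
\end{equation}
\begin{equation}\label{eq:reg}
  \abs{f_B-f_{B_1}}\leq AK(B,B_1)\qquad\text{whenever }B\preceq B_1.
\end{equation}
\end{definition}

The space $\RBMO(\mu)$ corresponds to
\[
  K_\lambda(B,B_1):=1+\int_{2B_1\setminus B}\frac{\ud\mu(x)}{\lambda(c_B,d(x,c_B))}.
\]
In \cite{Hyt}, condition \eqref{eq:reg} is imposed for all $B\subseteq B_1$, regardless of the radii. The results on $\RBMO(\mu)$ below are valid with either convention, since the positive ones assume less and the negative ones use only $f_B=0$.

Write $K_{\id}$ for the coefficient \eqref{eq:Komega} with $\omega(s)=s$.

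\begin{lemma}\label{lem:compare}
Let $\lambda\geq0$ be non-decreasing in $r$, with $\mu(B(x,\alpha^2r))\leq C'\lambda(x,r)$ for all $x$ and $r$. Then $K_\lambda\leq CK_{\id}$, where $C$ depends only on $C'$ and $\alpha$. This applies to every dominating function, with $C'=C_\lambda^2$.
\end{lemma}

\begin{proof}
If $x\in\alpha^jB\setminus\alpha^{j-1}B$, then $C'\lambda(c_B,d(x,c_B))\geq\mu(\alpha^{j+1}B)$. So this annulus contributes at most $C'\mu(\alpha^jB)/\mu(\alpha^{j+1}B)\leq C'$ to the integral. Since $2B_1\subseteq B(c_B,3r_{B_1})$, only the indices $j\geq1$ with $\alpha^{j-1}r_B<3r_{B_1}$ matter, and all but boundedly many of them occur in \eqref{eq:Komega}.
\end{proof}

The lemma also applies to $\lambda(x,r)=\mu(B(x,\alpha^2r))$, which need not be doubling in $r$.

Clearly $K_\omega(B,B_1)\leq2+\log_\alpha(r_{B_1}/r_B)$. Hence a function which is $K_\omega$-regular, or $K_\lambda$-regular for a dominating function $\lambda$, satisfies
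\begin{equation}\label{eq:log}
  \abs{f_B-f_{B_1}}\leq C_0A\Big(1+\log_2\frac{r_{B_1}}{r_B}\Big),\qquad B\preceq B_1,
\end{equation}
where $C_0$ depends only on $\alpha$ or on $C_\lambda$, respectively.

\begin{remark}\label{rem:strict}
There are $K_{\id}$-regular functions which are not $K_\lambda$-regular for any dominating function. On $\R$, take $\ud\mu=e^{-\abs{x}}\ud x$ and
\[
  f(x):=\log\frac1{d(x,\Z)},\qquad f_B:=\log_+\frac1{\max\{r_B,d(c_B,\Z)\}}.
\]
On an interval of bounded length, $\mu$ is comparable to a multiple of Lebesgue measure. Thus \eqref{eq:osc} is the classical estimate for the logarithm if $r_B\leq1$, and it follows by cutting $B$ into intervals of length between $1$ and $2$ if $r_B>1$. Moreover,
\[
  \abs{f_B-f_{B_1}}\leq\log2+\log_+\frac{\min\{r_{B_1},1\}}{r_B}\leq CK_{\id}(B,B_1),
\]
because $\mu(B)\geq c\mu(\alpha B)$ when $r_B\leq1$.

On the other hand, any dominating function satisfies $\lambda(k,2k)\geq1$, and so $\lambda(k,1/k)\geq k^{-C}$, for integers $k\geq2$. Therefore $K_\lambda(B(k,1/k),B(k,1))\leq1+Ce^{-k}k^C$ is bounded. These balls are uniformly doubling, so $K_\lambda$-regularity would force the averages of $f$ over them to stay at a bounded distance. In fact they differ by $\log k+O(1)$.
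\end{remark}

\section{Thin sets and differentiation}\label{sec:thin}

Condition \eqref{eq:osc} says little about $f$ on a set whose intersection with each small ball $B$ is negligible compared with $\varrho B$. This section quantifies that effect. No doubling assumption is made.

\begin{definition}
For $M\geq1$, a Borel set $F$ is \emph{$M$-thin} if there is a $\delta>0$ such that
\[
  M\mu(F\cap B)\leq\mu(\varrho B)\qquad\text{whenever }r_B\leq\delta.
\]
The index $\Theta\in[1,\infty]$ is the supremum of those $M$ for which an $M$-thin set of positive measure exists.
\end{definition}

Given a ball $B_0$ and numbers $f_B$, consider the lower semi-continuous function
\[
  f^*(x):=\sup\{\abs{f_B-f_{B_0}}:x\in B,\ r_B\leq r_{B_0}\}.
\]

\begin{lemma}\label{lem:pointwise}
If \eqref{eq:osc} holds, then $\abs{f-f_{B_0}}\leq f^*+A\Theta$ almost everywhere.
\end{lemma}

\begin{proof}
Let $M>\Theta$ and $F:=\{\abs{f-f_{B_0}}>f^*+AM\}$. If $r_B\leq r_{B_0}$, then $\abs{f-f_B}>AM$ on $F\cap B$. By \eqref{eq:osc} the set $F$ is $M$-thin, hence null.
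\end{proof}

To compute $\Theta$, a weak density theorem is needed. The use of $3B$ in it goes back to the modified maximal function of \cite{NTV:weak}.

\begin{lemma}\label{lem:density}
Let $F$ be a Borel set. For almost every $x\in F$ and every $\eps>0$, all balls $B\ni x$ of sufficiently small radius satisfy $\mu(B\setminus F)\leq\eps\mu(3B)$.
\end{lemma}

\begin{proof}
By inner regularity, $F$ may be taken closed and bounded, and it suffices to treat one $\eps$ at a time. Let $U_\delta$ be the union of the balls of radius at most $\delta$ which meet $F$ and violate the inequality. Any finite family of these has a disjoint subfamily $\{B_i\}$ such that the balls $3B_i$ cover the whole family. By separability, $U_\delta$ is a countable union of such balls, and so
\[
  \mu(U_\delta)\leq\eps^{-1}\mu(\{x:0<d(x,F)<2\delta\})\underset{\delta\to0}{\longrightarrow}0.
\]
Thus almost every $x\in F$ lies outside some $U_\delta$.
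\end{proof}

\begin{proposition}\label{prop:Theta}
The index $\Theta$ has the following properties.
\begin{enumerate}
\item If $\varrho\geq3$, then $\Theta$ is the essential supremum of
\[
  \theta(x):=\liminf_{B\ni x,\ r_B\to0}\frac{\mu(\varrho B)}{\mu(B)},\qquad x\in\operatorname{supp}\mu.
\]
\item For every $\varrho>1$, if $\mu$ is carried by a set of Hausdorff dimension at most $s$, then $\Theta\leq\varrho^s$. In particular, $\Theta\leq\varrho^n$ in a geometrically doubling space.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F$ be $M$-thin. By Lemma~\ref{lem:density}, for almost every $x\in F$, every $\eps>0$ and all small $B\ni x$,
\begin{equation}\label{eq:thinBall}
  \mu(B)\leq M^{-1}\mu(\varrho B)+\eps\mu(3B).
\end{equation}

(1) If $\varrho\geq3$, this gives $\theta\geq M$ almost everywhere on $F$. Conversely, suppose that $\theta>M\geq1$ on a set of positive measure. Let $F_\delta$ be the complement of the union of all balls with $r_B\leq\delta$ and $\mu(\varrho B)<M\mu(B)$. This closed set is $M$-thin, and it has positive measure for small $\delta$.

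(2) Suppose that $M>\varrho^s$. Choose $s'>s$ with $M':=\varrho^{s'}<M$, an integer $j$ with $\varrho^j\geq3$, and $\eps>0$ with $M'/M+\eps(M')^j\leq1$. By \eqref{eq:thinBall}, for almost every $x\in F$ the numbers $m_k:=\mu(B(x,\varrho^{-k}))$ eventually satisfy
\[
  m_k\leq M^{-1}m_{k-1}+\eps m_{k-j}.
\]
By induction, $(M')^km_k$ is bounded for $k\geq0$, that is, $\sup_{r\leq1}r^{-s'}\mu(B(x,r))<\infty$. The carrier of $\mu$ has zero $s'$-dimensional Hausdorff measure. By the definition of that measure, the part of the carrier where this supremum is at most a given integer is $\mu$-null. Hence $\mu(F)=0$. Finally, a geometrically doubling space has Hausdorff dimension at most $n$.
\end{proof}

\begin{remark}\label{rem:infinite}
Upper doubling does not imply $\Theta<\infty$. Give $X=\{0,1\}^{\Z_+}$ the fair coin-tossing measure, and put $d(x,y):=1/k$ if $k\geq1$ is the first index with $x_k\neq y_k$. This space is compact, and $\mu(B(x,r))=2^{-\lfloor1/r\rfloor}\leq r$. But $\mu(\varrho B)/\mu(B)\to\infty$ uniformly as $r_B\to0$, so $X$ itself is $M$-thin for every $M$.
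\end{remark}

\section{Doubling balls and covering}\label{sec:balls}

Fix $\kappa:=\max\{14,\varrho\}$. The aim is to attach to each ball a doubling ball which is close to it in terms of the coefficient $K$. For an upper doubling measure, this is done by the following fact from \cite{Tolsa} and \cite[Lemmas 3.2 and 5.1]{Hyt}. Its proof is included to show that geometric doubling plays no part.

\begin{lemma}\label{lem:ancestor}
Let $\mu$ be upper doubling and $\gamma:=C_\lambda^{\lceil\log_2\kappa\rceil}$. For every ball $B$, there is a least $j\geq0$ such that $B':=\kappa^jB$ is $(\kappa,2\gamma)$-doubling, and $K_\lambda(B,sB)\leq1+3\gamma$ for $1\leq s\leq\kappa^j$.
\end{lemma}

\begin{proof}
Let $a_i:=\mu(\kappa^iB)/\lambda(c_B,\kappa^ir_B)\in[0,1]$. If $\kappa^iB$ is not $(\kappa,2\gamma)$-doubling, then $a_{i+1}>2a_i$. Hence $j$ exists, and $a_i\leq2^{i-j}$ for $i\leq j$. Splitting $\kappa^{j+1}B\setminus B$ into annuli gives $K_\lambda(B,sB)\leq1+\gamma\sum_{i=1}^{j+1}a_i\leq1+3\gamma$.
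\end{proof}

For the rest of this section, $X$ is geometrically doubling, $\mu$ is arbitrary, and
\[
  \beta:=2^{n+2}N\kappa^n.
\]
All constants are independent of $\mu$.

\begin{lemma}\label{lem:small}
Let $0<h\leq R$ and $0<\mu(B(x,R+\kappa h))\leq2^{n+1}\mu(B(x,R))$. Then there is a $(\kappa,\beta)$-doubling ball $D$ of radius $h$, centred in $B(x,R)$, with
\[
  \mu(D)\geq\frac1{2N}\Big(\frac hR\Big)^n\mu(B(x,R)).
\]
\end{lemma}

\begin{proof}
Take a maximal $h$-separated set $\{y_i\}$ in $B(x,R)$. The balls $D_i:=B(y_i,h)$ cover $B(x,R)$, and there are at most $N(R/h)^n$ of them. So those which violate the displayed bound have total measure less than $\frac12\mu(B(x,R))$. The balls $\kappa D_i$ lie in $B(x,R+\kappa h)$ and overlap at most $N\kappa^n$ times. So the non-doubling $D_i$ have total measure at most
\[
  \beta^{-1}N\kappa^n2^{n+1}\mu(B(x,R))=\tfrac12\mu(B(x,R)).
\]
Some $D_i$ is therefore of neither kind.
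\end{proof}

\begin{proposition}\label{prop:descent}
There are $c_0,c_1>0$, depending only on $N,n,\kappa,\alpha$, with the following property. For every ball $B$ with $\mu(B)>0$, there is a $(\kappa,\beta)$-doubling ball $D\subseteq4B$ such that
\[
  r_D\leq r_B,\qquad r_D\,\mu(D)\geq c_0\,r_B\,\mu(B),
\]
and, for all $R\in[r_D,r_B]$,
\begin{equation}\label{eq:steep}
  \log_2\frac{\mu(B(c_D,\alpha R))}{\mu(B(c_D,R))}
  \geq c_1\min\Big\{\frac{r_B}R,\Big(\frac R{r_D}\Big)^{1/(n+1)}\Big\}-1.
\end{equation}
\end{proposition}

\begin{proof}
Rescale the metric so that $r_B=1$, and put $c_0:=N^{-1}(4\kappa)^{-n-1}$. Let $\mathscr A$ consist of the $(\kappa,\beta)$-doubling balls $D$ with
\[
  r_D\leq1,\qquad d(c_D,c_B)\leq2+\sqrt{r_D},\qquad r_D\mu(D)\geq c_0\mu(B).
\]
All of them lie in $4B$.

To see that $\mathscr A\neq\varnothing$, let $R_k:=2-2^{-k}$. Since $0<\mu(B)\leq\mu(2B)<\infty$, there is a first $k\geq0$ with $\mu(R_{k+1}B)\leq2^{n+1}\mu(R_kB)$, and then $\mu(R_kB)\geq2^{(n+1)k}\mu(B)$. Lemma~\ref{lem:small}, with $R=R_k$ and $h=2^{-k-1}/\kappa$, gives a doubling ball $D$ centred in $2B$ with
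\[
  r_D\mu(D)\geq\frac h{2N}\Big(\frac h2\Big)^n2^{(n+1)k}\mu(B)=c_0\mu(B).
\]
This ball belongs to $\mathscr A$.

Now fix $D\in\mathscr A$ whose radius exceeds half the supremum of the radii in $\mathscr A$. Given $R\in[r_D,1]$, let $m$ be the least positive integer with $\mu(B(c_D,\alpha R))\leq2^m\mu(B(c_D,R))$. The left side of \eqref{eq:steep} is at least $m-1$. So if \eqref{eq:steep} fails, then
\begin{equation}\label{eq:contra}
  \frac1m>\frac R{c_1}\qquad\text{and}\qquad\frac R{r_D}>\Big(\frac m{c_1}\Big)^{n+1}.
\end{equation}
Put $a:=(\alpha-1)/\kappa$ and $h:=aR/m\leq R$. Divide $[R,\alpha R]$ into $m$ intervals of length $\kappa h$. One of them, say $[R',R'+\kappa h]$, satisfies $\mu(B(c_D,R'+\kappa h))\leq2\mu(B(c_D,R'))$. As $r_D\leq R'\leq2R$, Lemma~\ref{lem:small} gives a $(\kappa,\beta)$-doubling ball $\tilde D$ of radius $h\leq1$ with
\[
  d(c_{\tilde D},c_D)<2R,\qquad\mu(\tilde D)\geq\frac1{2N}\Big(\frac a{2m}\Big)^n\mu(D).
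\]
By \eqref{eq:contra},
\[
  \frac h{r_D}>\frac{am^n}{c_1^{n+1}}\geq4,\qquad
  \frac{h\mu(\tilde D)}{r_D\mu(D)}>\frac{a^{n+1}}{2^{n+1}Nc_1^{n+1}}\geq1,\qquad
  \sqrt h>R\sqrt{\frac a{c_1}}\geq4R,
\]
where the last inequality in each case holds once $c_1$ is small enough in terms of $a,N,n$. In particular,
\[
  d(c_{\tilde D},c_B)\leq2+\sqrt{r_D}+2R\leq2+\tfrac12\sqrt h+\tfrac12\sqrt h.
\]
Thus $\tilde D\in\mathscr A$, and its radius is at least $4r_D$. This contradicts the choice of $D$.
\end{proof}

\begin{corollary}\label{cor:close}
If $\omega$ satisfies \eqref{eq:Dini}, then the ball $D$ of Proposition~\ref{prop:descent} has $K_\omega(D,4B)\leq C$.
\end{corollary}

\begin{proof}
Let $J$ be the largest integer with $\alpha^Jr_D\leq r_B$. Only boundedly many terms of $K_\omega(D,4B)$ have $j>J$. Put $b_i:=c_1\alpha^{i/(n+1)}-1$. By \eqref{eq:steep}, the term with index $j\leq J$ is at most $\omega(\min\{1,2^{-b_i}\})$, where $i=\min\{j,J-j\}$. At most $C$ indices $i\geq0$ have $b_i<1$, and for each $k\geq0$ at most $C$ have $2^k\leq b_i<2^{k+1}$. Hence $K_\omega(D,4B)\leq C+C\sum_k\omega(2^{-2^k})$.
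\end{proof}

One doubling ball may be attached in this way to balls of many different sizes. The gain of mass in Proposition~\ref{prop:descent} compensates for this.

\begin{proposition}\label{prop:cover}
Let $\omega$ satisfy \eqref{eq:Dini}, and let $\mathscr F$ be a family of balls of bounded radii. Then there are balls $B_i\in\mathscr F$ and disjoint $(\kappa,\beta)$-doubling balls $D_i\preceq12B_i$ such that
\[
  K_\omega(D_i,12B_i)\leq C,\qquad\mu\Big(\bigcup_{B\in\mathscr F}B\Big)\leq C\sum_i\mu(D_i).
\]
\end{proposition}

\begin{proof}
The null balls of $\mathscr F$ have a null union by separability, so they may be discarded. For $B\in\mathscr F$, let $D(B)\preceq12B$ be the ball obtained by applying Proposition~\ref{prop:descent} to $3B$. Select disjoint balls $D_i=D(B_i)=B(z_i,r_i)$ from these by the basic covering theorem. The first estimate is Corollary~\ref{cor:close}.

Let $\mathscr F_i$ consist of the $B\in\mathscr F$ such that $D(B)$ meets $D_i$ and has radius at most $2r_i$. Then $\mathscr F=\bigcup_i\mathscr F_i$, and $B\in\mathscr F_i$ implies
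\[
  d(c_B,z_i)<12r_B+r_i,\qquad
  \mu(3B)\leq C\frac{r_i}{r_B}\mu(5D_i)\leq C\frac{r_i}{r_B}\mu(D_i).
\]
The balls $B\in\mathscr F_i$ with $r_B\leq r_i$ lie in $14D_i$, which has measure at most $\beta\mu(D_i)$.

For $k\geq0$, the balls $B\in\mathscr F_i$ with $2^kr_i<r_B\leq2^{k+1}r_i$ are centred in $B(z_i,25\cdot2^kr_i)$. Choose a maximal subfamily of them with $2^kr_i$-separated centres. It has at most $25^nN$ members, and their triples cover all these balls. The union of these balls therefore has measure at most $C2^{-k}\mu(D_i)$. Summation over $k$ and $i$ gives the second estimate.
\end{proof}

\section{Two obstructions}\label{sec:obs}

This section shows that neither $\Theta<\infty$ nor \eqref{eq:Dini} can be dispensed with, even if one only asks for an $L^p$ estimate with some $p>1$.

\begin{proposition}\label{prop:thinObs}
Let $p>1$. Suppose that there is a constant $C_p$ such that
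\[
  \inf_a\int_{B_0}\abs{f-a}^p\ud\mu\leq C_p\mu(\varrho B_0)
\]
for every ball $B_0$ and every $f$ which satisfies $\int_B\abs f\ud\mu\leq\mu(\varrho B)$ for all balls $B$. Then $\Theta<\infty$.
\end{proposition}

\begin{proof}
Let $M\geq2$, and let $F$ be $M$-thin, with $\delta$ as in the definition. For $x\in F$, letting $r\to0$ in $M\mu(\{x\})\leq\mu(B(x,\varrho r))$ gives $\mu(\{x\})=0$. As $X$ is separable, $\mu|_F$ is non-atomic. By Sierpi\'nski's theorem, each bounded Borel subset of $F$ then has subsets of every smaller measure.

Suppose that $E\subseteq F\cap B_0$ satisfies $\mu(E)\leq\frac12\mu(F\cap B_0)$ and
\begin{equation}\label{eq:largeBalls}
  M\mu(E\cap B)\leq\mu(\varrho B)\qquad\text{whenever }r_B>\delta.
\end{equation}
The same bound holds for $r_B\leq\delta$ by thinness, so the hypothesis applies to $f=M1_E$. For any $a$, one has $\abs{f-a}\geq M/2$ on $E$ or on $B_0\setminus E$. Hence
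\begin{equation}\label{eq:test}
  (M/2)^p\mu(E)\leq C_p\mu(\varrho B_0).
\end{equation}
This will be used with two choices of $E$.

First, let $r_{B_0}\leq\delta(\varrho-1)/(\varrho+1)$, and take any $E\subseteq F\cap B_0$ of half the measure. If $r_B>\delta$ and $B$ meets $B_0$, then $\varrho B_0\subseteq\varrho B$, so that $M\mu(E)\leq\mu(\varrho B_0)\leq\mu(\varrho B)$. Thus \eqref{eq:largeBalls} holds, and \eqref{eq:test} gives $M^p\mu(F\cap B_0)\leq2^{p+1}C_p\mu(\varrho B_0)$. Consequently there is an $M_0\geq2$ such that, for $M\geq M_0$, every $M$-thin set is $2M$-thin. By iteration, an $M_0$-thin set is $M$-thin for all $M$.

Second, let $B_0$ be arbitrary. Partition $F\cap B_0$ into countably many Borel sets $Q$ of diameter at most $(\varrho-1)\delta$, and choose $E$ with $\mu(E\cap Q)=\mu(Q)/M$ for each $Q$. If $r_B>\delta$, every $Q$ which meets $B$ lies in $\varrho B$, so \eqref{eq:largeBalls} holds again. Now \eqref{eq:test} gives
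\[
  M^{p-1}\mu(F\cap B_0)\leq2^pC_p\mu(\varrho B_0).
\]
For an $M_0$-thin set $F$, one may let $M\to\infty$ here. So $\mu(F)=0$, and $\Theta\leq M_0$.
\end{proof}

\begin{proposition}\label{prop:DiniObs}
Let $\omega:[0,1]\to[0,1]$ be non-decreasing, and suppose that \eqref{eq:Dini} fails. Then there are a metric space $X$, bi-Lipschitz equivalent to a subset of $\R$, an upper doubling measure $\mu$ on $X$, and a $K_\omega$-regular function $f$ such that, for all $p>1$ and $\sigma>1$,
\[
  \sup_{B_0}\ \inf_a\frac1{\mu(\sigma B_0)}\int_{B_0}\abs{f-a}^p\ud\mu=\infty.
\]
\end{proposition}

\begin{proof}
The building block is a chain of geometrically increasing masses, beside which one very light point carries a large value $T$. The block is repeated at many scales, until this value is taken on a set of measure about $1/T$.

\emph{The block.} Fix an integer $T\geq2$, and let
\[
  s_0:=\max\Big\{2,\frac1{\varrho-1}\Big\},\qquad w(s):=\omega(T^{-3s}),\qquad
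  \Phi(s):=\int_{s_0}^{\max\{s,s_0\}}w(v)\frac{\ud v}v.
\]
The function $w\leq1$ is non-increasing, and $\Phi$ is unbounded because \eqref{eq:Dini} fails. Choose integers $s_0<R<S<L$ with
\[
  \Phi(R)\geq T,\qquad\Phi(S)\geq\Phi(R)+T,\qquad L\geq(1+\varrho)S.
\]
On $G:=\{0\}\cup\{R,R+1,\dots,L\}$, let $\nu$ be the probability measure with $\nu(\{j\})$ proportional to $T^j$. For $j\in G$ and $s>0$, put $I(j,s):=\{k\in G:\abs{k-j}<s\}$ and
\[
  \phi(j,s):=\min\Big\{T,\ \Phi(\max\{s,R-j\}),\ \big(\Phi(S)-\Phi(\max\{s,j\})\big)_+\Big\}.
\]
The following properties hold.
\begin{enumerate}
\item[(a)] $\phi(0,s)=T$ for $s\leq R$. Also, $\phi(j,s)=0$ if $j\neq0$ and $s\leq s_0$, or if $\max\{s,j\}\geq S$.
\item[(b)] $\abs{\phi(j,s)-\phi(j,s')}\leq\abs{\Phi(s)-\Phi(s')}$, and $\abs{\phi(j,s)-\phi(k,s)}\leq1$ for $k\in I(j,s)$.
\item[(c)] $\nu(I(j,s))\geq T^{-3s}\nu(I(j,2s))$ for $s\geq1$.
\item[(d)] If $\phi(j,s)>0$ and $I(j,s)\neq\{0\}$, then $T\nu(I(j,s))\leq2\nu(I(j,\varrho s))$.
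\end{enumerate}
Indeed, (a) and the first part of (b) are immediate. In the second part of (b), replacing $j$ by $k$ changes the arguments of $\Phi$ by at most a factor of $2$. The measure of a subset of $G$ is at most twice that of its largest point, so the ratio of the two measures in (c) is at least $T^j/(2T^{j+2s})\geq T^{-3s}$. Under the assumptions of (d), property (a) gives $s>s_0$ and $\max\{s,j\}<S$. The largest point $m$ of $I(j,s)$ then satisfies $m\geq\max\{j,R\}$ and $m+1<j+s+1\leq j+\varrho s<L$. Thus $m+1\in I(j,\varrho s)$, which proves (d).

\emph{The space.} Let $q:=\nu(\{0\})\leq T^{-2}$, $\ell:=\lfloor1/(Tq)\rfloor$ and $\eps:=1/(4L)$. Equip $X_T:=G^\ell$ with the product measure, and put $d(x,y):=\eps^i\abs{x_i-y_i}$, where $i$ is the first index with $x_i\neq y_i$. Since $\eps L=1/4$, this is a metric, with diameter $1/4$. Let $X$ be the disjoint union of the spaces $X_T$, $T\geq2$, with distance $\abs{T-T'}$ between points of different pieces $X_T$ and $X_{T'}$. Let $\mu$ be the sum of the product measures.

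Then $\mu(B(x,r))\leq2r+1$, so $\mu$ is upper doubling. As $\sum_{k>i}\eps^kL\leq\eps^i/3$ for $i\geq0$, the map sending $x\in X_T$ to $T+\sum_i\eps^ix_i\in\R$ multiplies all distances by factors in $[2/3,4/3]$.

\emph{The function.} For $x\in X_T$, let $f(x):=T$ if some coordinate of $x$ is $0$, and $f(x):=0$ otherwise. Since $1/(2T)\leq\ell q\leq1/T$,
\[
  \frac1{4T}\leq\mu(X_T\cap\{f=T\})=1-(1-q)^\ell\leq\frac1T.
\]
The piece $X_T$ is a ball $B_0$ of radius $1$. For this ball, $\mu(\sigma B_0)\leq2\sigma+1$ and $\int_{B_0}\abs{f-a}^p\ud\mu\geq(T/2)^p/(4T)$ for all $a$. The supremum in the statement is therefore infinite, and it remains to show that $f$ is $K_\omega$-regular.

Let $i(x)$ be the first index with $x_i=0$, or $\ell$ if there is none, and define
\begin{equation}\label{eq:fB}
  f_{B(x,r)}:=\sum_{i=1}^{i(x)}\phi(x_i,\eps^{-i}r).
\end{equation}
Consider $B=B(x,r)$. If $r>1$, then $B$ is a union of whole pieces and $f_B=0$, so \eqref{eq:osc} holds with $A=1$. If $r\leq\eps^\ell$, then $B=\{x\}$ and $f_B=f(x)$. Otherwise $r=\eps^is$ with $1\leq i\leq\ell$ and $1<s\leq\eps^{-1}$, and
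\[
  B=\{y\in X_T:y_k=x_k\text{ for }k<i,\ y_i\in I(x_i,s)\}.
\]
If $x_k=0$ for some $k<i$, then $f=T=f_B$ on $B$ by (a). If not, (a) gives $f_B=\phi(x_i,s)$, and there are three possibilities. If $I(x_i,s)=\{0\}$, then again $f=T=f_B$ on $B$. If $I(x_i,s)\neq\{0\}$ and $f_B>0$, then $\int_B\abs{f-f_B}\ud\mu\leq T\mu(B)\leq2\mu(\varrho B)$ by (d). If $I(x_i,s)\neq\{0\}$ and $f_B=0$, then the part of $B$ where $y_i=0$ has measure at most $\mu(B)/T$, and $f$ has average at most $T\ell q\leq1$ on the rest. In all cases, \eqref{eq:osc} holds with $A=2$.

To check \eqref{eq:reg}, let $B=B(x,r)$ and $r\leq r'\leq\alpha r$. By (a), the $i$th term of \eqref{eq:fB} varies only for radii in $(s_0\eps^i,S\eps^i)$. The interval $[r,\alpha r]$ meets at most one of these ranges. If it meets none, then $f_B=f_{B(x,r')}$. If it meets the $i$th, then $s:=\eps^{-i}r$ satisfies $1<s<2s<\eps^{-1}$, and (b) and (c) give
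\[
  \abs{f_B-f_{B(x,r')}}\leq\Phi(2s)-\Phi(s)\leq w(s)\leq\omega\Big(\frac{\mu(B)}{\mu(\alpha B)}\Big).
\]
For $B\preceq B_1$, summation over the scales yields $\abs{f_B-f_{B(c_B,r_{B_1})}}\leq K_\omega(B,B_1)-1$. Finally, $c_B\in B_1$, so the above description of the balls and the second part of (b) give $\abs{f_{B(c_B,r_{B_1})}-f_{B_1}}\leq1$.
\end{proof}

\section{The John--Nirenberg inequality}\label{sec:JN}

Both main theorems come from one estimate, which is valid in each of the following situations.
\begin{enumerate}
\item[(G)] $X$ is geometrically doubling, and $K=K_\omega$ with $\omega$ satisfying \eqref{eq:Dini}.
\item[(U)] $\mu$ is upper doubling, and $K=K_\lambda$.
\end{enumerate}

\begin{proposition}\label{prop:core}
Assume \textup{(G)} or \textup{(U)}, and let $\sigma>1$. If $f$ is $K$-regular with constant $A$, then for all balls $B_0$ and all $t>0$,
\[
  \mu(\{x\in B_0:\abs{f(x)-f_{B_0}}>A(\Theta+t)\})\leq2e^{-ct}\mu(\sigma B_0).
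\]
The constant $c>0$ depends only on $N,n,\alpha,\omega,\varrho,\sigma$ in case \textup{(G)}, and only on $C_\lambda,\varrho,\sigma$ in case \textup{(U)}.
\end{proposition}

\begin{proof}
One may assume that $A=1$ and $\sigma\leq2$. Let $\beta$ be as in Section~\ref{sec:balls} in case (G), and $\beta:=2\gamma$ in case (U). Write
\[
  r:=r_{B_0},\qquad g(B):=\abs{f_B-f_{B_0}},\qquad u:=\min\{\abs{f-f_{B_0}},f^*\}.
\]
By Lemma~\ref{lem:pointwise}, $\abs{f-f_{B_0}}\leq u+\Theta$ almost everywhere. So it suffices to estimate $\Psi(t,1)$, where
\[
  \Psi(t,\tau):=\mu(\{x\in\tau B_0:u(x)>t\}).
\]

If $B$ meets $2B_0$ and $r_B\leq r$, then $B\preceq4B_0$. Applying \eqref{eq:log} to this pair and to $B_0\preceq4B_0$ gives
\begin{equation}\label{eq:radius}
  g(B)\leq C_0\Big(6+\log_2\frac r{r_B}\Big),\qquad\text{that is,}\qquad r_B\leq2^{6-g(B)/C_0}r.
\end{equation}
Let $\tau\in[1,2]$ and $t\geq t_0$, where $t_0\geq7C_0$ is a large constant. Let $\mathscr F$ be the family of balls $B$ which meet $\tau B_0$ and satisfy $r_B\leq r$ and $t<g(B)\leq t+2C_0$.

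This family covers $\{x\in\tau B_0:u(x)>t\}$. Indeed, such an $x$ lies in a ball $B$ with $r_B\leq r$ and $g(B)>t$. Replace $B$ by the largest $2^jB$ which still has these two properties. Then $r_B\leq r/2$ by \eqref{eq:radius}, so $g(2B)\leq t$ by maximality, and $g(B)\leq t+2C_0$ by \eqref{eq:log}.

Next, there are disjoint $(\kappa,\beta)$-doubling balls $D_i$, of radii at most $r$, such that
\begin{equation}\label{eq:Di}
  \Psi(t,\tau)\leq C\sum_i\mu(D_i),\qquad\abs{g(D_i)-t}\leq C,\qquad D_i\subseteq(\tau+\eta(t))B_0,
\end{equation}
where $\eta(t):=C2^{-t/C_0}$ and $C$ is independent of $t_0$.

In case (G), apply Proposition~\ref{prop:cover} to $\mathscr F$. Comparing both $f_{D_i}$ and $f_{B_i}$ with $f_{12B_i}$ gives $\abs{f_{D_i}-f_{B_i}}\leq C$. The claims on the radius and position of $D_i\preceq12B_i$ follow from \eqref{eq:radius} for $B_i$, if $t_0$ is large.

In case (U), consider the expansions $B'$ of the balls $B\in\mathscr F$ given by Lemma~\ref{lem:ancestor}. Every concentric ball with radius between $r_B$ and $r_{B'}$ has $\abs{g-t}\leq C$. For large $t_0$, none of these can have radius $r$, by \eqref{eq:radius}. Thus $r_{B'}<r$, and another application of \eqref{eq:radius} gives $r_{B'}\leq C2^{-t/C_0}r$. Select the $D_i$ from the balls $B'$ by the basic covering theorem. Then $\Psi(t,\tau)\leq\sum_i\mu(5D_i)\leq\beta\sum_i\mu(D_i)$, and \eqref{eq:Di} is established in both cases.

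Since $\kappa\geq\varrho$, condition \eqref{eq:osc} gives
\begin{equation}\label{eq:Cheb}
  \mu(\{x\in D_i:\abs{f(x)-f_{D_i}}>2\beta\})\leq\frac{\mu(\varrho D_i)}{2\beta}\leq\frac12\mu(D_i).
\end{equation}
On the rest of $D_i$, the function $\abs{f-f_{B_0}}$ is within $2\beta$ of $g(D_i)$. So is $u$, because $f^*\geq g(D_i)$ on $D_i$. By \eqref{eq:Di}, there are therefore constants $C_1$ and $L$, independent of $t_0$, with
\[
\begin{split}
  \Psi(t+L,\tau)\leq\Psi(t,\tau)
  &\leq C_1\mu(\{x\in(\tau+\eta(t))B_0:\abs{u(x)-t}<L\})\\
  &\leq C_1\big[\Psi(t-L,\tau+\eta(t))-\Psi(t+L,\tau)\big].
\end{split}
\]
Moving the last term to the left gives
\[
  \Psi(t+L,\tau)\leq q\,\Psi(t-L,\tau+\eta(t)),\qquad q:=\frac{C_1}{1+C_1}<1.
\]

Let $t_k:=t_0+2kL$, with $t_0$ so large that $\sum_{k\geq0}\eta(t_k)\leq\sigma-1$. Applying the last estimate at $t_k,t_{k-1},\dots,t_0$ in turn yields $\Psi(t_k+L,1)\leq q^{k+1}\mu(\sigma B_0)$. Hence
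\[
  \Psi(t,1)\leq\min\{1,Ce^{-ct}\}\,\mu(\sigma B_0)\qquad\text{for all }t>0.
\]
As $\min\{1,y\}\leq y^\delta$ for $\delta\in(0,1]$, the factor $C$ can be replaced by $2$ at the cost of decreasing $c$.
\end{proof}

When $\Theta<\infty$, the last step of the proof also absorbs the shift by $\Theta$. This gives \eqref{eq:JN}, with $c$ depending in addition on an upper bound for $\Theta$.

\begin{theorem}\label{thm:G}
Let $(X,d)$ be geometrically doubling, and let $\mu$ be any Borel measure which is finite on bounded sets. Let $\varrho,\sigma>1$ and $\alpha\in(1,2]$, and let $\omega:[0,1]\to[0,1]$ be non-decreasing and satisfy \eqref{eq:Dini}. Then \eqref{eq:JN} holds for every ball $B_0$ and every $f$ which is $K_\omega$-regular with constant $A$, where $c>0$ depends only on $N,n,\alpha,\omega,\varrho,\sigma$.

For every non-decreasing $\omega$ which violates \eqref{eq:Dini}, this statement is false, even if $c$ is allowed to depend on the space, the measure and the function.
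\end{theorem}

\begin{proof}
The first part follows from case (G) of Proposition~\ref{prop:core}, since $\Theta\leq\varrho^n$ by Proposition~\ref{prop:Theta}. Integration of \eqref{eq:JN} gives
\begin{equation}\label{eq:Lp}
  \int_{B_0}\abs{f-f_{B_0}}^p\ud\mu\leq2\,\Gamma(p+1)(A/c)^p\mu(\sigma B_0),\qquad1\leq p<\infty,
\end{equation}
so the second part follows from Proposition~\ref{prop:DiniObs}.
\end{proof}

By Lemma~\ref{lem:compare}, the case $\omega(s)=s$, $\sigma=\varrho$ contains \cite[Proposition 6.1]{Hyt}. By Remark~\ref{rem:strict}, it is strictly stronger even under the hypotheses of that result.

\begin{theorem}\label{thm:U}
Let $\mu$ be an upper doubling measure on a separable metric space, and let $\varrho>1$. The following are equivalent, where $B_0$ ranges over all balls and $f$ over all functions which are $K_\lambda$-regular with constant $A$.
\begin{enumerate}
\item $\Theta<\infty$.
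\item For every $\sigma>1$, there is a $c>0$ such that \eqref{eq:JN} holds.
\item For some $p>1$, there is a $C$ such that $\inf_a\int_{B_0}\abs{f-a}^p\ud\mu\leq CA^p\mu(\varrho B_0)$.
\end{enumerate}
These conditions hold whenever $\mu$ is carried by a set of finite Hausdorff dimension. They fail for the compact space of Remark~\ref{rem:infinite}.
\end{theorem}

\begin{proof}
Case (U) of Proposition~\ref{prop:core} gives (1)$\Rightarrow$(2), and \eqref{eq:Lp} with $\sigma=\varrho$ gives (2)$\Rightarrow$(3). The functions in Proposition~\ref{prop:thinObs} are $K_\lambda$-regular with $f_B=0$ and $A=1$, so (3)$\Rightarrow$(1). The claim on the dimension is part (2) of Proposition~\ref{prop:Theta}.
\end{proof}

Taking $p=1$ in \eqref{eq:Lp} gives \eqref{eq:osc} with any $\sigma>1$ in place of $\varrho$. Together with H\"older's inequality, this has the following consequence.

\begin{corollary}
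Assume \textup{(G)}, or assume \textup{(U)} with $\mu$ carried by a set of finite Hausdorff dimension. Then the class of $K$-regular functions does not depend on $\varrho>1$. It is also unchanged if \eqref{eq:osc} is replaced by $\int_B\abs{f-f_B}^p\ud\mu\leq A^p\mu(\varrho B)$ for any $p\in[1,\infty)$.
\end{corollary}

\begin{remark}
In the first part of Theorem~\ref{thm:G}, condition \eqref{eq:osc} may be replaced by
\[
  \mu(\{x\in B:\abs{f(x)-f_B}>A\})\leq(2\beta)^{-1}\mu(\varrho B),
\]
which is a hypothesis of the John--Str\"omberg type studied for $\RBMO(\mu)$ in \cite{HMY}. Indeed, \eqref{eq:osc} was used only in \eqref{eq:Cheb} and in Lemma~\ref{lem:pointwise}. The new condition gives \eqref{eq:Cheb} directly. It also shows that $\{\abs{f-f_{B_0}}>f^*+A\}$ is $2\beta$-thin, hence null, since $2\beta>\varrho^n\geq\Theta$.
\end{remark}

\begin{remark}
The two theorems cannot be merged by asking that the constant in Theorem~\ref{thm:G} depend on the space only through $\Theta$. Take $\varrho=\alpha=2$ and $X=\{1,\dots,M\}^{M^2}$ with the uniform probability measure, and put $d(x,y):=2^{-i}$ if $i$ is the first index with $x_i\neq y_i$. This space is finite, so $\Theta=1$. Let $f:=M1_{\{x_1=1\}}$, and let $f_B:=iM^{-2}f(c_B)$ if $B$ is a cylinder of length $i$. Whenever $2B\neq B$ as sets, one has $\mu(2B)=M\mu(B)$ and $\abs{f_B-f_{2B}}\leq1/M$; in the remaining cases, $B$ is a single point or all of $X$. Hence $f$ is $K_{\id}$-regular with constant $1$. But $\mu(\{\abs{f-f_X}>M/2\})=1/M$, which does not decay exponentially in $M$.
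\end{remark}

\end{document}
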